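# A short linear-algebra proof of Lipschitz-free rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cúth, Doucha and Titkos proved that if the preserved extreme points of a Lipschitz-free space form a 3-connected graph with dense vertex set, then every surjective linear isometry of the space comes, up to sign, from a dilation. We deduce this from one elementary lemma on injective linear maps, without using cycles, spanning trees or Whitney's theorem. We also give short proofs of their description of isometries over weak Prague spaces and of their three-point embedding theorem. Finally, we answer one of their questions by showing that one added point suffices.

## 1. Results and previous work

Scalars are real. Metric spaces have at least two points and are complete unless stated otherwise.

For a set $A$, let $Z(A)$ be the space of finitely supported functions $A\to\mathbb R$ with sum zero. If $A\subset B$, we regard $Z(A)$ as a subspace of $Z(B)$. Write $\delta_x$ for the indicator of $\{x\}$. A *dipole* is a nonzero multiple of some $\delta_x-\delta_y$ with $x\ne y$.

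The *Lipschitz-free space* $\mathcal F(M)$ is the completion of $Z(M)$ in the norm
$$\|\mu\|=\sup\{\langle\mu,f\rangle : f \text{ is 1-Lipschitz}\},\qquad \langle\mu,f\rangle=\sum_x\mu(x)f(x).$$
Its dual is the space of Lipschitz functions modulo constants, and $\|\delta_x-\delta_y\|=d(x,y)$. The unit vectors $m_{xy}=(\delta_x-\delta_y)/d(x,y)$ are called *molecules*. An element of $\mathcal F(M)$ is a *preserved extreme point* if it is extreme in the unit ball of $\mathcal F(M)^{**}$. Surjective linear isometries map such points to such points.

The following notions come from [CDT].

- The graph $G(M)$ has an edge $xy$ whenever $m_{xy}$ is a preserved extreme point. Its vertex set $V(M)$ consists of the endpoints of these edges.
- $M$ is *weak Prague* if $G(M)$ is connected and $V(M)$ is dense. It is *Prague* if, in addition, the distance between any two vertices is the infimum of the $d$-lengths of the paths joining them in $G(M)$.
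- $M$ is *Lipschitz-free rigid* if every surjective linear isometry of $\mathcal F(M)$ has the form $m_{xy}\mapsto\varepsilon m_{g(x)g(y)}$. Here $\varepsilon=\pm1$ and $g$ is a surjective *dilation*, that is, a map multiplying all distances by one positive constant.

Graphs may be infinite. A graph is *$k$-connected* if deleting fewer than $k$ vertices never leaves it disconnected. In particular, $K_2$ and $K_3$ count as 3-connected.

The main theorem is the following. Taking $N=M$ and the whole graph $G(M)$ gives [CDT, Theorem 4.9].

**Theorem A.** *Suppose that $G(M)$ has a 3-connected subgraph whose vertex set is dense in $M$. Let $T:\mathcal F(M)\to\mathcal F(N)$ be a surjective linear isometry. Then there are $c\neq0$ and a bijection $g:M\to N$ such that, for all $x,y\in M$,*
$$T(\delta_x-\delta_y)=c\,(\delta_{g(x)}-\delta_{g(y)}),\qquad d(x,y)=|c|\,d(g(x),g(y)).\tag{1}$$
*In particular, $M$ is Lipschitz-free rigid.*

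Let $E(M)$ be the set of edges of $G(M)$, taken with both orientations. For $e=(x,y)$ write $m_e=m_{xy}$, $d(e)=d(x,y)$ and $-e=(y,x)$. A *simple cycle* is a set of edges $\{(x_1,x_2),\dots,(x_n,x_1)\}$ with $n\ge2$ and the $x_i$ distinct.

**Theorem B** ([CDT, Theorem 3.9]). *Let $M,N$ be weak Prague spaces. The formula $Tm_e=m_{\sigma(e)}$ gives a one-to-one correspondence between surjective linear isometries $T:\mathcal F(M)\to\mathcal F(N)$ and bijections $\sigma:E(M)\to E(N)$ such that:*

- **(Sa)** *$C$ is a simple cycle if and only if $\sigma(C)$ is;*
- **(Sb)** *$d(e)/d(\sigma(e))$ is constant on each simple cycle;*
- **(Sc)** *$\|\sum_i d(e_i)m_{\sigma(e_i)}\|=d(x,y)$ for every path $e_1,\dots,e_n$ from $x$ to $y$, and likewise for $\sigma^{-1}$.*

*If both spaces are Prague, (Sc) may be omitted.*

**Theorem C.** *Every complete metric space embeds isometrically in a Lipschitz-free rigid space with exactly one more point.*

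### Previous work

Rigidity of uniformly concave spaces is in Weaver's book [We, §3.8], building on Mayer-Wolf [MW]. Finite spaces were treated by Alexander, Fradelizi, García-Lirola and Zvavitch [AFGZ]. The general theorems are due to Cúth, Doucha and Titkos. They also proved Theorem C with three points and asked whether one suffices [CDT, Corollary 5.6 and Question 3]. More recently, Cúth and Kalenda proved a rigidity theorem for unbounded spaces re-equipped with the standard bounded metric [CK, Theorem 6.3].

The only proof of the general rigidity theorem that I know is the original one. It starts from the following result.

**Weaver's theorem** ([We, Corollary 3.44]). *Every preserved extreme point of $\mathcal F(M)$ is a molecule.*

The original proof then takes four steps (numbers refer to the arXiv version of [CDT]).

1. It turns $T$ into a bijection of edges that preserves directed cycles (Lemma 3.4, Proposition 3.5).
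2. It proves Whitney's theorem [Wh] for infinite graphs, using spanning forests and the fact that any two edges of a 2-connected graph lie on a common cycle (Fact 2.1, Lemma 4.7, Corollary 4.8). For earlier infinite versions see [J, SS].
3. It shows that the orientations are consistent (proof of Theorem 4.9).
4. It shows that the scaling factors are consistent (Proposition 4.4).

### What is new

Lemma 1 below replaces all four steps. We keep the linear map instead of passing to an edge bijection. The map $g$, the sign and the scale then come together from the fact that two functionals with the same kernel are proportional.

Recognising a vertex by the hyperplane that avoids it is the idea of Edmonds's proof of Whitney's theorem [Ox, Lemma 5.3.2], and it also underlies [CDT, Lemma 4.7]. The contribution here is to carry it out directly on $T$, where a projection argument replaces the graph theory.

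Section 2 proves Theorem A. Section 3 includes a short proof of Weaver's theorem, so Theorems A and B rest only on textbook functional analysis. Section 4 proves Theorem B, which is no longer needed for rigidity. Section 5 contains the embedding results. To my knowledge, Theorem C is new.

### Completeness is necessary

Completeness is not stated in [CDT], but it is used there through Weaver's theorem, and Theorems A and B fail without it.

Let $M$ be a circle with one point removed, with the metric of the Euclidean plane. Every molecule is a preserved extreme point, by the criterion in Section 5 applied to the full circle. A nontrivial rotation of the circle induces an isometry of $\mathcal F(M)$ that does not preserve the set of molecules of $M$.

Nothing is lost by the assumption. If $M$ is incomplete, then $\mathcal F(M)=\mathcal F(\widehat M)$ and $G(M)\subset G(\widehat M)$. So Theorem A still applies, and it gives a dilation of the completion $\widehat M$.

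## 2. Proof of Theorem A

The *edge vectors* of a graph are the vectors $\delta_x-\delta_y$ with $xy$ an edge. We use two immediate facts.

- The edge vectors of a connected graph on $V$ span $Z(V)$, by telescoping along paths.
- If $\emptyset\ne A\subset B$, then $Z(A)$ has codimension $|B\setminus A|$ in $Z(B)$.

**Lemma 1.** *Let $G$ be a graph on a set $V$ with $|V|\ge2$, and let $Y$ be a set. Let $T:Z(V)\to Z(Y)$ be an injective linear map that sends edge vectors to dipoles.*

**(a)** *If $G$ is 2-connected, then $TZ(V)=Z(W)$ for some $W\subset Y$.*

**(b)** *If $G$ is 3-connected, there are $c\ne0$ and an injection $g:V\to Y$ with $T(\delta_x-\delta_y)=c(\delta_{g(x)}-\delta_{g(y)})$ for all $x,y\in V$.*

*Proof.* (a) The supports of the images of the edge vectors are the edges of a graph in $Y$. Let $W$ be the vertex set of a component of this graph that contains an edge. Call an edge of $G$ *red* if its image is supported in $W$. The images of the red edge vectors span $Z(W)$, so it suffices to show that every edge is red.

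Multiplication by $1_W$ fixes the images of the red edge vectors and kills the images of the others. Hence $P\mu=T^{-1}(1_W\cdot T\mu)$ defines a linear operator on $Z(V)$ that fixes the red edge vectors and kills the others.

Suppose some edge is not red. As $G$ is connected, some red edge $xy$ meets a non-red edge $xz$. Then
$$P(\delta_z-\delta_y)=P(\delta_z-\delta_x)+P(\delta_x-\delta_y)=\delta_x-\delta_y .$$
But $G-x$ is connected, so $\delta_z-\delta_y$ is a sum of edge vectors that vanish at $x$. Its image under $P$ therefore vanishes at $x$, a contradiction.

(b) The case $|V|=2$ is trivial, so let $|V|\ge3$. Apply (a) to $G$ and to each $G-v$:
$$TZ(V)=Z(W),\qquad TZ(V\setminus\{v\})=Z(W_v).$$
Since $Z(V\setminus\{v\})$ is a nonzero hyperplane in $Z(V)$, so is $Z(W_v)$ in $Z(W)$. Thus $W_v=W\setminus\{g(v)\}$ for a single point $g(v)\in W$. Distinct vertices give distinct hyperplanes, so $g$ is injective.

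The functionals $\mu\mapsto(T\mu)(g(v))$ and $\mu\mapsto\mu(v)$ on $Z(V)$ have the same kernel. Hence
$$(T\mu)(g(v))=c_v\,\mu(v)\qquad\text{for some }c_v\neq0 .$$
If $xy$ is an edge, the dipole $T(\delta_x-\delta_y)$ takes the value $c_x$ at $g(x)$ and the value $-c_y$ at $g(y)$. Therefore $c_x=c_y$, and the dipole equals $c_x(\delta_{g(x)}-\delta_{g(y)})$. As $G$ is connected, all the $c_v$ are equal, and summing along paths gives the formula for all $x,y$. ∎

*Proof of Theorem A.* Let $V$ be the vertex set of the given subgraph. By Weaver's theorem, $T$ sends its edge vectors to dipoles, and so maps $Z(V)$ into $Z(N)$. Lemma 1(b) gives the first identity in (1) on $V$, and taking norms gives the second.

Since $V$ is dense and $N$ is complete, $g$ extends to $M$, and (1) persists by continuity. The set $g(M)$ is complete, hence closed. The Lipschitz function $d(\cdot,g(M))$ annihilates the range of $T$, which is all of $\mathcal F(N)$. It is therefore constant, hence zero. So $g(M)=N$. ∎

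## 3. A proof of Weaver's theorem

The use of the product rule here goes back to Weaver. For weak limits of molecules see also [GPPR].

We use the following observation, which is clear for $\mu\in Z(M)$ and extends to $\mu\in\mathcal F(M)$ by density.

> (†) If a net $f_\alpha$ with bounded Lipschitz constants tends pointwise to $f$, then $\langle\mu,f_\alpha\rangle\to\langle\mu,f\rangle$.

Let $\mu$ be a preserved extreme point. The molecules form a symmetric norming set, so their weak\*-closed convex hull is the unit ball of $\mathcal F(M)^{**}$. By Milman's converse to the Krein–Milman theorem, $\mu$ lies in their weak\* closure. Choose a universal net $(x_i,y_i)$ such that $m_i=m_{x_iy_i}\to\mu$ weakly.

Since $\mu\neq0$, truncation and (†) give a bounded Lipschitz function $k$ with $\langle\mu,k\rangle=1$. Subtracting a constant, we may assume $k(y_i)\to0$. For finite nonempty $S\subset M$, put $f_S=\min\{1,d(\cdot,S)\}$. The product rule
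$$\langle m_i,f_Sk\rangle=f_S(x_i)\langle m_i,k\rangle+k(y_i)\langle m_i,f_S\rangle$$
gives $\lim_i f_S(x_i)=\langle\mu,f_Sk\rangle$. By (†), the right side tends to $0$ as $S$ increases.

So for each $\varepsilon>0$, the net $(x_i)$ eventually lies in a finite union of $\varepsilon$-balls. Being universal, it eventually lies in one of them. It is thus Cauchy and converges to some $x\in M$. Applying this to $-\mu$ shows that $y_i$ converges to some $y\in M$.

Suppose $x=y$, and let $f$ be Lipschitz with $f(x)=0$. For $t>0$, the function $\operatorname{sgn}(f)(|f|-t)^+$ vanishes near $x$, so $\mu=\lim m_i$ annihilates it. Letting $t\to0$ in (†) gives $\langle\mu,f\rangle=0$. Hence $\mu=0$, which is false. So $x\ne y$ and $\mu=m_{xy}$. ∎

## 4. Proof of Theorem B

**Lemma 2.** *Let $M,N$ be weak Prague. A bijection $\sigma:E(M)\to E(N)$ satisfies (Sa) and (Sb) if and only if $m_e\mapsto m_{\sigma(e)}$ extends to a linear bijection $Z(V(M))\to Z(V(N))$.*

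*Proof.* Call a finitely supported $a:E(M)\to[0,\infty)$ a *positive relation* if $\sum a(e)m_e=0$. Each simple cycle $C$ gives one, namely $a_C(e)=d(e)1_C(e)$.

Every positive relation $a$ is a sum of positive multiples of the $a_C$. This is the usual decomposition of a circulation. Indeed, a vertex entered by an edge of $\operatorname{supp}a$ is also left by one, so a nonempty support contains a simple cycle $C$. Subtract the largest multiple of $a_C$ that keeps $a$ nonnegative, and induct on the size of the support.

No simple cycle properly contains another. So the positive multiples of the $a_C$ are exactly the nonzero positive relations of minimal support. Conditions (Sa) and (Sb) say precisely that $a\mapsto a\circ\sigma^{-1}$ matches these minimal relations for $M$ with those for $N$. By the decomposition, this holds if and only if it matches all positive relations.

A linear bijection extending $m_e\mapsto m_{\sigma(e)}$ clearly matches all positive relations. Conversely, suppose they are matched. Then $m_e+m_{-e}=0$ gives $m_{\sigma(-e)}=-m_{\sigma(e)}$, so any linear relation can be made positive by reversing edges. Thus the spanning families $(m_e)$ and $(m_{\sigma(e)})$ satisfy the same linear relations. ∎

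*Proof of Theorem B.* If $T$ is linear and $Tm_e=m_{\sigma(e)}$, then every path $e_1,\dots,e_n$ from $x$ to $y$ satisfies
$$T(\delta_x-\delta_y)=\sum_i d(e_i)m_{\sigma(e_i)}.\tag{2}$$

Let $T$ be a surjective linear isometry. Weaver's theorem gives a unique bijection $\sigma$ with $Tm_e=m_{\sigma(e)}$. It satisfies (Sa) and (Sb) by Lemma 2, and (Sc) by (2) applied to $T$ and $T^{-1}$.

Conversely, let $\sigma$ satisfy (Sa) and (Sb), and let $T$ be given by Lemma 2. We claim that $\|T(\delta_x-\delta_y)\|\le d(x,y)$ on $V(M)$. Under (Sc) this is immediate from (2). In the Prague case, apply the triangle inequality to (2) and take the infimum over paths.

Fix $o\in V(M)$ and a norm-one functional $\varphi$ on $\mathcal F(N)$. By the claim, $f(x)=\varphi(T(\delta_x-\delta_o))$ is 1-Lipschitz on $V(M)$, and it extends to $M$. Hence $\varphi(T\mu)=\langle\mu,f\rangle\le\|\mu\|$, so $T$ is a contraction. The same holds for $T^{-1}$. Thus $T$ is an isometry between dense subspaces, and it extends uniquely to a surjective isometry. ∎

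## 5. Adding points

Nothing above depends on this section. Here we use two further known facts.

- **The Aliaga–Guirao criterion** [AG, Theorem 4.1]. A pair of distinct points $x,y$ is an edge of $G(M)$ if and only if, for every $\varepsilon>0$, the excess $d(x,z)+d(z,y)-d(x,y)$ is bounded away from zero on $\{z: d(x,z),d(y,z)\ge\varepsilon\}$.
- **Kantorovich–Rubinstein duality** (see [We, Chapter 3]). If $\alpha,\beta\ge0$ are finitely supported and have equal mass, then $\|\alpha-\beta\|$ is the least cost of transporting $\alpha$ to $\beta$. In particular,
$$\|\delta_a+\delta_b-\delta_u-\delta_v\|=\min\{d(a,u)+d(b,v),\ d(a,v)+d(b,u)\}.\tag{3}$$

### Three points

Fix $o\in M$ and put $h(x)=d(x,o)+e^{-d(x,o)}\ge1$. The function $t+e^{-t}$ is increasing and convex on $[0,\infty)$, so
$$d(x,z)<h(x)+h(z),\qquad d(x,z)+h(z)-h(x)\ge e^{-d(x,o)}\,d(x,z).\tag{4}$$

Add finitely many new points at mutual distance $1$, each at distance $h(x)$ from every $x\in M$. By (4), the result is a complete metric space.

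The criterion shows that each new point is adjacent to every other point. Indeed, the relevant excesses are the one bounded in (4), the number $1$, and $2h(z)-1\ge1$. With three new points the graph is therefore 3-connected, and Theorem A gives [CDT, Corollary 5.6].

### One point: proof of Theorem C

We use the same construction with a careful choice of $o$. Call $(x,B)$ a *pendant* if $x\in M$, $\emptyset\neq B\subset M\setminus\{x\}$, every point of $B$ is adjacent to $x$ in $G(M)$, and
$$d(y,z)=d(y,x)+d(x,z)\qquad(y\in B,\ z\in M\setminus B).\tag{5}$$
By (5), all neighbours in $G(M)$ of a point of $B$ lie in $B\cup\{x\}$.

If $M$ has a pendant, choose one and call it $(o,B_0)$. Otherwise choose $o$ arbitrarily. Let $N=M\cup\{p\}$ with $d(x,p)=h(x)$. Then $p$ is adjacent to all of $M$. By (4) and the criterion, two points of $M$ are adjacent in $G(N)$ exactly when they are adjacent in $G(M)$.

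**Case 1: some pendant $(x,B)$ has $o\in B$.** The points of $B_0$ are neighbours of $o$, so $B_0\subset B\cup\{x\}$. Hence $x$ lies in $B_0$ or is adjacent to a point of $B_0$. As $x\ne o$, it follows that $x\in B_0$. By symmetry, $B\cup\{x\}=B_0\cup\{o\}$.

By (5), a point $z\in M$ outside this set would satisfy both $d(o,z)>d(x,z)$ and $d(x,z)>d(o,z)$. So the set is all of $M$. Each of $o,x,p$ is then adjacent to every other point of $N$, and Theorem A applies.

**Case 2: no pendant $(x,B)$ has $o\in B$.** Taking $z=o$ in (5) gives
$$d(y,x)\le d(y,o)<d(y,p)\qquad\text{for every pendant }(x,B)\text{ and }y\in B.\tag{6}$$

Let $T$ be a surjective linear isometry of $\mathcal F(N)$, and write $[x]=\delta_x-\delta_p$ for $x\in M$. By Weaver's theorem, $T[x]$ and $T^{-1}[x]$ are dipoles. Let $A$ be the set of $x\in M$ for which $T[x]$ has the form $c_x[gx]$, and let $B=M\setminus A$.

*Step 1: $c_x$ is a constant $c$ on $A$.* For distinct $x,z\in M$, the function $t\mapsto\|[x]-t[z]\|$ is affine on $(-\infty,0]$, $[0,1]$ and $[1,\infty)$. Its slopes there are $-h(z)$, $d(x,z)-h(x)$ and $h(z)$. By (4), its only corner other than $0$ is at $t=1$.

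For $x,z\in A$, the same function equals $\|c_x[gx]-tc_z[gz]\|$, whose nonzero corner is at $c_x/c_z$. So $c_x=c_z$.

*Step 2: the form of $T$ on $B$.* Let $y\in B$. Then $T[y]=a([u]-[v])$ for some distinct $u,v\in M$. The non-proportional dipoles $aT^{-1}[u]$ and $aT^{-1}[v]$ have difference $\delta_y-\delta_p$. Their supports must therefore be $\{x,p\}$ and $\{x,y\}$ for some $x\in M\setminus\{y\}$.

After exchanging $u,v$ and negating $a$ if necessary, we have $aT^{-1}[u]=[x]$. So $x\in A$, $u=gx$ and $a=c$. Put $\pi y=x$ and $gy=v$. Then
$$T[y]=c(\delta_{g\pi y}-\delta_{gy}),\qquad T(\delta_{\pi y}-\delta_y)=c[gy].\tag{7}$$
The second identity shows that $y$ is adjacent to $\pi y$. It also shows that, in the same construction for $T^{-1}$, the roles of $y,\pi y,gy,c$ are played by $gy,g\pi y,y,1/c$.

*Step 3: $B$ is empty.* Suppose $y\in B$, and let $z\in M$. Compute $d(y,z)=\|T[y]-T[z]\|$ using (3) and (7). One of the two matchings costs $h(y)+h(z)>d(y,z)$, so the other attains the minimum. This gives
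$$d(y,z)=\begin{cases}d(y,\pi y)+d(\pi y,z),&z\in A,\\ d(\pi y,\pi z)+|c|\,d(gy,gz),&z\in B.\end{cases}$$
For $z\in B$, the second line applied to $T^{-1}$ gives $|c|\,d(gy,gz)\ge d(y,z)$. Hence $\pi y=\pi z$. So $\pi$ is constant, and the first line shows that $(\pi y,B)$ is a pendant.

By (6), $d(y,\pi y)<d(y,p)$. The same argument for $T^{-1}$ gives $d(gy,g\pi y)<d(gy,p)$. But taking norms in (7) now yields
$$d(y,p)=|c|\,d(gy,g\pi y)<|c|\,d(gy,p)=d(y,\pi y),$$
a contradiction.

Thus $A=M$. With $gp=p$, the identities (1) hold on $N$, and $g$ is surjective as at the end of the proof of Theorem A. So $N$ is Lipschitz-free rigid. ∎

**Remark.** Completeness is needed here too, for any finite number of added points. Let $M$ be the disjoint union of all dense subsets of $[0,1]$, with distance $1$ between points of different pieces. There are $2^{\mathfrak c}$ pieces but only $\mathfrak c$ continuous functions on $[0,1]$. So on some two pieces, the distances to the added points are given by the same functions. Exchanging the closures of these pieces is an isometry of the completion that does not preserve the enlarged space.
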